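# Irreducible modules for orbifolds of parafermion vertex operator algebras of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Wang classified the irreducible modules of the $\mathbb Z_2$-orbifold of the parafermion vertex operator algebra $K(sl_2,k)$. We classify and construct the irreducible $w$-twisted $K(\mathfrak g,k)$-modules for every simple Lie algebra $\mathfrak g$, every level $k\ge1$ and every automorphism $w$ of the root system. For $k\ge3$ these are all the automorphisms of $K(\mathfrak g,k)$. We deduce the classification of the irreducible modules of the orbifolds, and count them in every type for the Chevalley involution.

## 1. Introduction

### Previous results

Let $\mathfrak g$ be a simple complex Lie algebra of rank $\ell$, with Cartan subalgebra $\mathfrak h$ and root system $\Phi$. Let $V=L_{\hat{\mathfrak g}}(k,0)$, where $k$ is a positive integer. The parafermion algebra $K=K(\mathfrak g,k)$ is the commutant in $V$ of the Heisenberg subalgebra $H$ generated by $\mathfrak h$.

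The algebra $K$ is strongly rational, and its untwisted irreducible modules were classified by Dong–Ren and Ai–Dong–Jiao–Ren [DR, ADJR]. The group $\operatorname{Aut}\Phi$ acts on $K$. By Lam–Lin–Shimakura [LLS], it is the full automorphism group when $k\ge3$.

Jiang and Wang [JW1] constructed the twisted modules of $K(sl_2,k)$ for $k\geq 3$. They showed that its $\mathbb Z_2$-orbifold has $(k+1)(k+7)/4$ irreducible modules for odd $k$, and $(k^2+8k+28)/4$ for even $k$. They later found the fusion rules [JW2] and treated $osp(1|2)$ [JW3]. In higher rank I know only of results arising from low-level coincidences, such as the $\mathbb Z_3$-orbifold of $K(sl_3,2)$ in [DLTYY].

This paper removes the restrictions on $\mathfrak g$ and on the automorphism.

### Notation

Identify $\mathfrak h$ with $\mathfrak h^*$ so that long roots have norm $2$. Let $Q$ be the root lattice, $Q^\vee\subset Q$ the coroot lattice, and $P^\vee$ the dual lattice of $Q$. Put $\mathfrak h_{\mathbb Q}=\mathbb QQ$. For $y\in\mathfrak h$ put $e(y)=\exp(2\pi i\,y(0))\in\operatorname{Aut}V$.

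Fix $w\in\operatorname{Aut}\Phi$. Choose a lift $\sigma=\sigma_w$ in the finite group of automorphisms of $\mathfrak g$ that permute the root vectors of a Chevalley basis up to sign. Two lifts differ by some $e(y)$, so $\sigma|_K$ depends only on $w$.

Put $\mathfrak h_0=\mathfrak h^w$ and $\mathfrak h_*=(1-w)\mathfrak h$. Each $\mu\in\mathfrak h$ has a unique expression
$$\mu=\mu_0+(1-w)\mu_*,\qquad \mu_0\in\mathfrak h_0,\quad \mu_*\in\mathfrak h_*.$$
Define
$$A=\frac{P^\vee}{(1-w)P^\vee},\qquad B=\frac{P^\vee\cap\mathfrak h_*}{(1-w)P^\vee},\qquad Z_w=\frac{P^\vee}{Q^\vee+(1-w)P^\vee}.$$
The groups $B$ and $Z_w$ are finite.

Let $\mathcal M$ be the finite set of isomorphism classes of irreducible $\sigma$-twisted $V$-modules. These are the level $k$ integrable highest weight modules of the twisted affinization $\hat{\mathfrak g}_\sigma$ [Li]. For $M\in\mathcal M$, let $M_\lambda$ be its $\mathfrak h_0$-weight spaces. The *vacuum space* $\Omega(M,\lambda)\subset M_\lambda$ is the joint kernel of the positive modes of $\mathfrak h$. It is a $w$-twisted $K$-module.

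The group $A$ acts on the pairs $(M,\lambda)$ with $M_\lambda\ne0$ by
$$\mu\cdot(M,\lambda)=(M^\mu,\lambda+k\mu_0).$$
The module $M^\mu$ is defined in (2.1) below. On highest weights, $M\mapsto M^\mu$ is the standard action of $Z_w$ by diagram symmetries.

The stabilizer of $(M,\lambda)$ is
$$S_M=\{\mu\in B: M^\mu\cong M\}.$$
If $\mu\in P^\vee\cap\mathfrak h_*$ represents an element of $S_M$, there is an invertible operator $\varphi_\mu$ on $M$, unique up to a scalar, with
$$\varphi_\mu Y_M(v,z)\varphi_\mu^{-1}=Y_M(e(\mu_*)v,z).$$
The scalars $c_M(\nu,\mu)=\varphi_\nu\varphi_\mu\varphi_\nu^{-1}\varphi_\mu^{-1}$ define an alternating bicharacter on $S_M$. Let $R_M$ be its radical, and put $d_M=[S_M:R_M]^{1/2}$.

### New results

**Theorem 1.** *Let $\mathfrak g$, $k\geq1$ and $w$ be arbitrary.*

*(a) If $M_\lambda\ne0$, then*
$$\Omega(M,\lambda)=\bigoplus_\chi \mathbb C^{d_M}\otimes X(M,\lambda,\chi),$$
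*where the $X(M,\lambda,\chi)$ are irreducible $w$-twisted $K$-modules. The summands are the joint eigenspaces of the $\varphi_\mu$ with $\mu\in R_M$, and there are exactly $|R_M|$ of them.*

*(b) Let $(M,\lambda)$ run over representatives of the $A$-orbits. Then the $X(M,\lambda,\chi)$ list all irreducible $w$-twisted $K$-modules without repetition.*

*(c) The number of these modules is*
$$t(w)=\sum_{M\in\mathcal M/A}|R_M|\,[Q_0:k(A_M)_0].$$
*Here $A_M$ is the stabilizer of $M$ in $A$, and the subscript $0$ denotes projection to $\mathfrak h_0$.*

For $w=1$ this is the classification in [DR, ADJR]. The next theorem computes $c_M$, and so reduces the classification to lattice arithmetic.

**Theorem 2.** *Let $\mu,\nu\in P^\vee\cap\mathfrak h_*$ represent elements of $S_M$.*

*(a) If $\mu\in Q^\vee$, then $c_M(\nu,\mu)=e^{2\pi ik(\nu_*,\mu)}$. This determines $c_M$ when the image of $S_M$ in $Z_w$ is cyclic.*

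*(b) If that image is not cyclic, then $\mathfrak g$ has type $D_{2m}$, $w$ is in the Weyl group, and $k$ is even. In standard coordinates, $c_M$ is then determined by (a) and*
$$c_M(\nu,\mu)=(-1)^{k/2}e^{2\pi ik(\nu_*,\mu)}\qquad\big(\mu\in\mathbb Z^{2m}\setminus Q,\ \ \nu\in(\tfrac12+\mathbb Z)^{2m}\big).$$

**Theorem 3.** *Let $G$ be a subgroup of the image of $\operatorname{Aut}\Phi$ in $\operatorname{Aut}K$. The irreducible $K^G$-modules are, without repetition, the spaces $\operatorname{Hom}_{G_X}(\psi,X)$. Here:*

- *$X$ runs over $G$-orbit representatives of the modules of Theorem 1 twisted by elements of $G$, with the action given by (6.1);*
- *$\psi$ runs over the irreducible projective representations of the stabilizer $G_X$ having the cocycle of its action on $X$.*

*If $G$ is cyclic of order $m$, generated by $w|_K$, the cocycles are trivial and*
$$|\operatorname{Irr}K^G|=\frac1m\sum_{d\mid m}J_3(m/d)\,t(w^d),\qquad J_3(r)=r^3\prod_{p\mid r}(1-p^{-3}).$$

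For non-solvable $G$, and only there, Theorem 3 uses the recent preprint [AV].

The direct generalization of [JW1] is the case $w=\theta=-1$. The algebra $\hat{\mathfrak g}_\sigma$ is then of twisted type $X_\ell^{(2)}$ for $A_\ell$ with $\ell\ge2$, for $D_\ell$ with $\ell$ odd, and for $E_6$. Otherwise it is untwisted. Let $n_k=|\mathcal M|$ be its number of dominant weights of level $k$.

**Theorem 4.** *If $k$ is even, each vacuum space for $\theta$ is multiplicity free, and*
$$t(\theta)=2^\ell\sum_{O\in\mathcal M/Z_\theta}\frac1{|O|}.$$
*If $k$ is odd, $t(\theta)$ is given by the following table, where $n_k'$ is the number of weights fixed by $Z_\theta$.*

| Type of $\mathfrak g$ | $t(\theta)$ |
|---|---|
| $A_{2m},\ B_{2m},\ E_6,\ E_8,\ G_2$ | $n_k$ |
| $A_{2m-1},\ D_{2m+1},\ E_7$ | $n_k/2$ |
| $D_{2m}$ | $n_k/4$ |
| $B_{2m+1}$ | $(n_k+3n_k')/2$ |
| $C_\ell$ | $2^{\ell-2}n_k$ |
| $F_4$ | $4n_k$ |

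*Whenever $\theta$ acts nontrivially on $K$, in particular for $k\ge3$,*
$$|\operatorname{Irr}K^\theta|=\frac{t(1)+7t(\theta)}2,\qquad t(1)=\frac{|P_+^k|\,|Q/kQ^\vee|}{|P^\vee/Q^\vee|},$$
*where $P_+^k$ is the set of dominant weights of level $k$ for $\hat{\mathfrak g}$.*

Jiang and Wang prove irreducibility by computing with the generators $W^3,W^4,W^5$ and comparing lowest weights. Here that step is replaced by a monodromy argument, Lemma 3.1, which needs no generators. Fusion rules and closed formulas for all lowest weights are not treated.

## 2. Preliminaries

Write $V=\bigoplus_{\alpha\in Q}V(\alpha)$ for the $\mathfrak h$-weight decomposition. Every $V(\alpha)$ is nonzero, and $V(0)=H\otimes K$. By [DR],
$$\bigoplus_{\alpha\in kQ^\vee}V(\alpha)=V_L\otimes K,\qquad L=\sqrt k\,Q^\vee,$$
where the lattice algebra $V_L$ is the commutant of $K$.

### Twisted modules

Let $g^n=1$ and $\zeta=e^{2\pi i/n}$. We use the following standard consequences of the axioms for a weak $g$-twisted module $M$; see [Li].

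**(T1)** $Y_M(gv,z)$ is obtained from $Y_M(v,z)$ by substituting $z^{1/n}\mapsto\zeta z^{1/n}$.

**(T2)** For $u,v\in V$ and large $N$, the series
$$F_{u,v}(z_1,z_2)=(z_1-z_2)^NY_M(u,z_1)Y_M(v,z_2)$$
is unchanged when the two vertex operators are interchanged. On each vector it is lower truncated in both variables, and
$$F_{u,v}(z_2+z_0,z_2)=z_0^NY_M(Y(u,z_0)v,z_2).$$
Fractional powers are expanded in nonnegative powers of $z_0$. In particular, each $(u_jv)_r\xi$ is a finite linear combination of vectors $u_pv_q\xi$.

**(T3)** The submodule generated by a subspace $X$ is spanned by the $v_q\xi$ with $v\in V$ and $\xi\in X$.

Since $V$ is simple, (T3) gives:

**(T4)** The products $u_jv$ with $u\in V(\alpha)$ and $v\in V(\beta)$ span $V(\alpha+\beta)$.

For an automorphism $h$, the module $M\circ h$ has vertex operators $Y_M(hv,z)$. It is $h^{-1}gh$-twisted.

### The modules $M^\mu$

Recall Li's operator
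$$\Delta(x,z)=z^{x(0)}\exp\Big(\sum_{j\ge1}\frac{x(j)}{-j}(-z)^{-j}\Big).$$
Suppose that $x\in\mathfrak g$ is semisimple with rational eigenvalues and that $gx=x$. Then $Y_M(\Delta(x,z)\,\cdot\,,z)$ turns a $g$-twisted module into a $ge^{2\pi ix(0)}$-twisted one, and preserves irreducibility [Li].

Let $y,\mu\in\mathfrak h_{\mathbb Q}$ and let $M$ be $e(y)\sigma$-twisted. Define $M^\mu$ on the same space by
$$Y_{M^\mu}(v,z)=Y_M\big(\Delta(\mu_0,z)e(-\mu_*)v,z\big).\tag{2.1}$$
Since $e(\mu_*)\sigma e(-\mu_*)=e((1-w)\mu_*)\sigma$, this module is $e(y+\mu)\sigma$-twisted. Also $(M^\mu)^\nu=M^{\mu+\nu}$.

The action of $K$ and the nonzero modes of $\mathfrak h$ are unchanged, while the $\mathfrak h_0$-weights are shifted by $k\mu_0$. Thus $P^\vee$ acts on $\mathcal M$, and
$$\Omega(M^\mu,\lambda+k\mu_0)=\Omega(M,\lambda)\tag{2.2}$$
as twisted $K$-modules.

Each $M\in\mathcal M$ is the sum of its $\mathfrak h_0$-weight spaces, since that sum is a nonzero submodule. Its weights lie in $\mathfrak h_{\mathbb Q}$. To see this, take $\mu\in P^\vee\cap\mathfrak h_0$ and pass to a positive multiple so that $M^\mu\cong M$. The operators $L(0)$ and $L(0)+\mu(0)+k(\mu,\mu)/2$ then have the same spectrum, which lies in one coset of $\mathbb Q$. Hence $(\mu,\lambda)\in\mathbb Q$ for each weight $\lambda$.

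If $\mu=(1-w)\nu$ with $\nu\in P^\vee$, then $e(\mu_*)=e(-\nu_0)$. This automorphism is implemented on $M$ by $\exp(-2\pi i\nu_0(0))$, which is scalar on each $M_\lambda$. So the action of $P^\vee$ factors through $A$. Each $\varphi_\mu$ commutes with the modes of $\mathfrak h$ and $K$, so $c_M$ is well defined on $S_M$.

The operation $M\mapsto M^\mu$ is pull-back by the twisted loop $z^{\mu_0}e(-\mu_*)$ in the adjoint group. We use the standard description of the components of twisted loop groups ([Ti, §2.5], [PR], and [TL] in the untwisted case):

**(D)** The action of $P^\vee$ on $\mathcal M$ factors through $Z_w$, which acts faithfully on the Dynkin diagram of $\hat{\mathfrak g}_\sigma$. For $w$ in the Weyl group this is the usual simple current action of $P^\vee/Q^\vee$. For other $w$, the group $Z_w$ is trivial except in types $A_{2m-1}^{(2)}$ and $D_m^{(2)}$. There it is generated by the unique nontrivial diagram symmetry.

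The proof of Theorem 1 does not use (D).

### Orbifold theory

Let $\mathcal U$ be strongly rational and let $G\subset\operatorname{Aut}\mathcal U$ be finite. Then $\mathcal U^G$ is strongly rational. This is [Mi, CM] for solvable $G$. In general it follows from [AV, Corollary 7.1] and [Mc]. We use three consequences [DLM, MT, DRX, Mc].

**(O1)** For each $g\in G$, the $g$-twisted $\mathcal U$-modules are completely reducible, and an irreducible one exists. Each irreducible one is stable under $g$.

**(O2)** Let $X$ run over $G$-orbit representatives of the irreducible $g$-twisted modules, for all $g\in G$. Let $\psi$ run over the irreducible projective representations of $G_X$ having the cocycle of its action on $X$. Then the spaces $\operatorname{Hom}_{G_X}(\psi,X)$ list all irreducible $\mathcal U^G$-modules without repetition.

**(O3)** For commuting $g,h\in G$, the number of $h$-stable irreducible $g$-twisted modules depends only on the $SL_2(\mathbb Z)$-orbit of $(g,h)$.

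## 3. Decomposition of the vacuum spaces

By the Stone–von Neumann theorem, $M_\lambda=\mathcal F_\lambda\otimes\Omega(M,\lambda)$, where $\mathcal F_\lambda$ is the irreducible twisted Fock module of weight $\lambda$. Tensoring with $\mathcal F_\lambda$ identifies the $K$-submodules of $\Omega(M,\lambda)$ with the $V(0)$-submodules of $M_\lambda$. The same holds for homomorphisms.

The key point is that, on a twisted module, the operators of $V(0)$ control those of a larger subalgebra.

**Lemma 3.1.** *Let $x\in\mathfrak h_0\cap\mathfrak h_{\mathbb Q}$. Let $M$ be $\sigma$-twisted and $M'$ be $e(x)\sigma$-twisted. Suppose that a subspace $X\subset M\oplus M'$ is stable under the modes of $V(0)$. Then for all $\alpha\in Q$ and $a\in V(w\alpha-\alpha)$, it is stable under the coefficients of*
$$Y_M(a,z)\oplus e^{2\pi i(x,\alpha)}Y_{M'}(a,z).$$

*Proof.* Let $n$ be a common multiple of the orders of the two automorphisms. Take $u\in V(\alpha)$ and $v\in V(-\alpha)$. Put $F=F^M_{u,v}\oplus F^{M'}_{u,v}$, using one large $N$ throughout.

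Let $\xi\in X$, and let $f$ be a linear functional vanishing on $X$. All $u_jv$ lie in $V(0)$, so (T2) gives $f(F(z_2+z_0,z_2)\xi)=0$.

Each homogeneous component of $f(F(z_1,z_2)\xi)$ is a Laurent polynomial in $z_1^{1/n},z_2^{1/n}$. Its Taylor expansion at $z_1^{1/n}=z_2^{1/n}$ vanishes, so it is zero. Hence all coefficients of $F(z_1,z_2)$ preserve $X$.

Now substitute $z_1^{1/n}\mapsto\zeta z_1^{1/n}$. By (T1) and $(x,w\alpha)=(x,\alpha)$, the result is
$$F^M_{\sigma u,v}\oplus e^{2\pi i(x,\alpha)}F^{M'}_{\sigma u,v}.$$
Its coefficients also preserve $X$. Applying (T2) again proves the assertion for $a=(\sigma u)_jv$. These vectors span $V(w\alpha-\alpha)$ by (T4). ∎

**Corollary 3.2.** *Let $M,M'\in\mathcal M$. If $\operatorname{Hom}_K(\Omega(M,\lambda),\Omega(M',\lambda'))\ne0$, then $\lambda-\lambda'=k\mu_0$ for some $\mu\in P^\vee$.*

*Proof.* Put $x=(\lambda-\lambda')/k$. A nonzero homomorphism gives a nonzero $V(0)$-map $M_\lambda\to(M'^{\,x})_\lambda$. Apply Lemma 3.1 to its graph, with $\alpha\in Q\cap\mathfrak h_0$ and $a=\mathbf 1$. The graph is stable under $1\oplus e^{2\pi i(x,\alpha)}$, so $(x,\alpha)\in\mathbb Z$.

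The lattice $Q\cap\mathfrak h_0$ is a direct summand of $Q$. Hence some $\mu\in P^\vee$ has the same pairing with it as $x$. Then $\mu_0=x$. ∎

**Proposition 3.3.** *Let $M,M'\in\mathcal M$ both have the weight $\lambda$. Then $\Omega(M,\lambda)$ is completely reducible, and restriction gives an isomorphism*
$$\bigoplus_{\mu\in B}\operatorname{Hom}_V(M^\mu,M')\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_K\big(\Omega(M,\lambda),\Omega(M',\lambda)\big).$$
*The sum is over a set of representatives in $P^\vee\cap\mathfrak h_*$.*

*Proof.* Put $\Gamma=Q/(1-w)Q$. For $\gamma\in\Gamma$, the space $V[\gamma]=\bigoplus_{\alpha\in\gamma}V(\alpha)$ is $\sigma$-stable.

Apply Lemma 3.1 with $x=0$ to submodules and to graphs. It shows that $V(0)$-submodules and $V(0)$-maps are automatically $V[0]$-submodules and $V[0]$-maps. So it suffices to study $M_\lambda$ and $M'_\lambda$ over $V[0]$. We do this by Clifford theory.

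*Step 1: graded modules.* Let $X$ be a $\Gamma$-graded weak $\sigma$-twisted $V$-module, and let $\delta\in\Gamma$. By (T4), $\mathbf 1$ is a sum of products $u_jv$ with $u\in V[-\delta]$ and $v\in V[\delta]$. By (T2), every $\xi\in X$ is then a combination of the corresponding vectors $u_pv_q\xi$. Therefore
$$X\text{ is generated by any one of its homogeneous components.}\tag{3.1}$$

Consider the graded module
$$\widetilde M=\bigoplus_{\gamma\in\Gamma}M_{\lambda+\gamma_0}\otimes e^\gamma\subset M\otimes\mathbb C[\Gamma],$$
on which $v\in V[\delta]$ acts by $Y_M(v,z)\otimes e^\delta$. Its degree zero part is $M_\lambda$. The weights of $M$ lie in $\lambda+Q_0$ by irreducibility, and (3.1) shows that all of them occur.

*Step 2: $\widetilde M$ is semisimple.* The kernel of $\gamma\mapsto\gamma_0$ is the finite group $\Gamma_t=(Q\cap\mathfrak h_*)/(1-w)Q$. For $\mu\in\mathfrak h_*$ we have
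$$(\mu_*,(1-w)\beta)=-(w^{-1}\mu,\beta).$$
So $\mu\mapsto\mu_*$ maps $P^\vee\cap\mathfrak h_*$ onto the dual lattice of $(1-w)Q$ in $\mathfrak h_*$. It maps $(1-w)P^\vee$ onto the orthogonal projection of $P^\vee$ to $\mathfrak h_*$, which is the dual lattice of $Q\cap\mathfrak h_*$.

Thus $\epsilon_\mu(\gamma)=e^{2\pi i(\mu_*,\gamma)}$ is a character of $\Gamma$, and $\mu\mapsto\epsilon_\mu|_{\Gamma_t}$ identifies $B$ with the dual group of $\Gamma_t$.

By (2.1), the map
$$\pi_\mu:\widetilde M\to M^\mu,\qquad \xi\otimes e^\gamma\mapsto\epsilon_\mu(\gamma)^{-1}\xi,$$
is a $V$-homomorphism. Fourier inversion on each coset of $\Gamma_t$ shows that these maps give an isomorphism
$$\widetilde M\cong\bigoplus_{\mu\in B}M^\mu.\tag{3.2}$$

*Step 3: complete reducibility.* Let $X_0\subset M_\lambda$ be a $V[0]$-submodule. By (T3), it generates a graded submodule $X\subset\widetilde M$ with degree zero part $X_0$. By (3.2), there is a $V$-linear projection $\widetilde M\to X$. Restrict it to $M_\lambda$ and take the degree zero component. This is a $V[0]$-linear projection onto $X_0$.

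*Step 4: homomorphisms.* We claim that restriction to degree zero is a bijection
$$\operatorname{Hom}_V(\widetilde M,M')\to\operatorname{Hom}_{V[0]}(M_\lambda,M'_\lambda).$$
It is injective by (3.1).

Given $f$ on the right, let $X\subset\widetilde M\oplus\widetilde{M'}$ be the graded submodule generated by its graph. By (T3), the degree zero part of $X$ is that graph. The projection $X\to\widetilde M$ is therefore bijective in degree zero. By (3.1), its kernel and cokernel vanish. So $X$ is the graph of a homomorphism $\widetilde M\to\widetilde{M'}$. Composing with $\pi_0$ gives an extension of $f$.

The claim and (3.2) give the stated isomorphism. ∎

**Proof of Theorem 1(a).** By Proposition 3.3, $\operatorname{End}_K\Omega(M,\lambda)$ has a basis consisting of the restrictions of the $\varphi_\mu$, for $\mu\in S_M$. It is therefore a twisted group algebra of $S_M$ with commutator $c_M$.

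Such an algebra is a product of $|R_M|$ matrix algebras of size $d_M$. Its centre is spanned by the $\varphi_\mu$ with $\mu\in R_M$. Since $\Omega(M,\lambda)$ is completely reducible, (a) follows, and distinct $\chi$ give non-isomorphic modules. ∎

## 4. Completeness

**Proof of Theorem 1(b) and (c).** Pairs in the same $A$-orbit have isomorphic vacuum spaces by (2.2).

Conversely, suppose that $\Omega(M,\lambda)$ and $\Omega(M',\lambda')$ share an irreducible summand. By Corollary 3.2, we may move the second pair within its orbit so that $\lambda'=\lambda$. Proposition 3.3 then gives $M'\cong M^\mu$ for some $\mu\in B$. So the list has no repetitions.

It remains to show that every irreducible $w$-twisted $K$-module $X$ occurs. Put
$$D=\{e(y):(y,kQ^\vee)\subset\mathbb Z\},\qquad \mathcal U=V^D=V_L\otimes K.$$
The finite abelian group $D$ is normalized by $\sigma$. Hence $\widetilde G=\langle D,\sigma\rangle$ is finite and solvable, and $V^{\widetilde G}=\mathcal U^{\langle\sigma\rangle}$.

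The automorphism $\sigma$ preserves $K$, and hence its commutant $V_L$. By (O1), there is an irreducible $\sigma$-twisted $V_L$-module $T$. Then $T\otimes X$ is an irreducible $\sigma$-twisted $\mathcal U$-module. Choose an irreducible $\mathcal U^{\langle\sigma\rangle}$-submodule $E\subset T\otimes X$.

By (O2) for $(V,\widetilde G)$, the module $E$ occurs in an irreducible $g$-twisted $V$-module $M$, for some $g\in\widetilde G$. By (O1), it occurs in an irreducible twisted $\mathcal U$-submodule $M_1\subset M$. By (O2) for $(\mathcal U,\langle\sigma|_{\mathcal U}\rangle)$, the modules $M_1$ and $T\otimes X$ lie in one orbit. Since $T\otimes X$ is $\sigma$-stable,
$$M_1\cong T\otimes X,\qquad g|_{\mathcal U}=\sigma|_{\mathcal U}.$$

In particular, $g\sigma^{-1}$ has finite order and fixes $\mathfrak h$ pointwise. So $g=e(y)\sigma$ for some $y\in\mathfrak h_{\mathbb Q}$. Then $M^{-y}\in\mathcal M$, and it has the same $K$-action as $M$. As a twisted $K$-module it contains $X$, and it is a direct sum of copies of its vacuum spaces. This proves (b).

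For (c), the weights of $M$ form a coset of $Q_0$, by Step 1 above. The group $A_M$ acts on this coset by the translations $k(A_M)_0$. Each orbit contributes $|R_M|$ modules. ∎

## 5. The commutator

The next computation uses the $Z$-operator technique of Lepowsky–Wilson [LW] and Lepowsky [Le].

**Lemma 5.1.** *Let $M\in\mathcal M$ and $\mu\in Q^\vee\cap\mathfrak h_*$. Let $v_\mu\in V(k\mu)$ be the lattice vector $e^{\sqrt k\mu}\in V_L$.*

*(i) There is an invertible operator $U$ on $M$ with $UY_M(v,z)U^{-1}=Y_M(e(\mu_*)v,z)$.*

*(ii) Suppose that $g\in\operatorname{Aut}\mathfrak g$ fixes $\mu$, that $gv_\mu=\kappa v_\mu$, and that $\varphi Y_M(v,z)\varphi^{-1}=Y_M(gv,z)$ for all $v$. Then $\varphi U\varphi^{-1}=\kappa U$.*

*Proof.* Let $\sigma^n=1$. For $r\in\frac1n\mathbb Z$ put $p_r=\frac1n\sum_{j=0}^{n-1}e^{2\pi irj}w^j$. Let $a,b\in\mathfrak h$, and let $x\in V(\alpha)$ be killed by the positive modes of $\mathfrak h$. On $M$ we have
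$$[a(r),b(s)]=kr\,\delta_{r+s,0}(p_ra,b),\qquad [a(r),Y_M(x,z)]=(p_ra,\alpha)z^rY_M(x,z).\tag{5.1}$$
Define
$$E^\pm(z)=\exp\Big(-\sum_{\pm r>0}\frac{\mu(r)}r z^{-r}\Big),\qquad U(z)=E^-(z)^{-1}Y_M(v_\mu,z)E^+(z)^{-1}.$$
By (5.1) and $\mu_0=0$, the series $U(z)$ commutes with all modes of $\mathfrak h$. It also commutes with $K$, and hence with $L(0)$. Therefore $U(z)=Uz^{-\operatorname{wt}v_\mu}$ for a single operator $U$. This operator is nonzero because $V$ is simple. Assertion (ii) is immediate from its definition.

Let $x\in\mathfrak g_\alpha$ be a root vector. Put $y=(z_2/z_1)^{1/n}$ and $a_j=(w^j\mu,\alpha)\in\mathbb Z$. From (5.1),
$$E^+(z_1)Y_M(x,z_2)=P^+Y_M(x,z_2)E^+(z_1),\qquad P^+=\prod_{j=0}^{n-1}(1-\zeta^jy)^{a_j},$$
$$Y_M(x,z_2)E^-(z_1)=P^-E^-(z_1)Y_M(x,z_2),\qquad P^-=\prod_{j=0}^{n-1}(1-\zeta^{-j}y^{-1})^{a_j}.$$
We have $\sum_ja_j=0$ and $\sum_j jw^j(1-w)\mu_*=-n\mu_*$. So, as rational functions,
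$$P^+/P^-=\prod_j(-\zeta^jy)^{a_j}=e^{-2\pi i(\mu_*,\alpha)}=:C.$$

For large $N$, both $(z_1-z_2)^NP^\pm$ are Laurent polynomials in $z_1^{1/n},z_2^{1/n}$. Locality of $Y_M(v_\mu,z_1)$ and $Y_M(x,z_2)$ thus gives
$$\big((z_1-z_2)^NP^-\big)\cdot E^-(z_1)\big(C\,UY_M(x,z_2)-Y_M(x,z_2)U\big)E^+(z_1)=0.$$
The matrix coefficients of the operator factor are Laurent polynomials. So we may cancel the scalar factor, and then $E^\pm$. This gives
$$UY_M(x,z)=e^{2\pi i(\mu_*,\alpha)}Y_M(x,z)U.$$
Root vectors generate $V$, so $U$ is a nonzero homomorphism $M^\mu\to M$. It is invertible by irreducibility. ∎

**Proof of Theorem 2(a).** Take $\varphi_\mu=U$, and apply Lemma 5.1(ii) with $g=e(\nu_*)$. This gives the formula.

Every element of the kernel of $S_M\to Z_w$ has a representative in $Q^\vee\cap\mathfrak h_*$. So $c_M$ is known whenever one argument lies in this kernel. If the quotient is cyclic, this determines the alternating bicharacter $c_M$. ∎

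**Proof of Theorem 2(b).** The group $Z_w$ is non-cyclic only when $\mathfrak g$ has type $D_{2m}$ and $w$ is in the Weyl group. Then $Z_w=\mathbb Z_2^2$, and the highest weight $\Lambda$ of $M$ is fixed by all of $Z_w$. The same exceptional case occurs for untwisted loop groups in [TL].

The fixed dominant weights are the sums of
$$\Lambda_m,\qquad \Lambda_0+\Lambda_1+\Lambda_{2m-1}+\Lambda_{2m},\qquad \Lambda_i+\Lambda_{2m-i}\quad(2\le i<m).$$
Here weights are taken modulo the null root. The first has level $2$. The others have level $4$ and are congruent to $2\Lambda_m$ modulo the root lattice. Thus $k$ is even and
$$\Lambda\equiv\tfrac k2\Lambda_m\quad\text{modulo the root lattice.}\tag{5.2}$$
Fix $\mu,\nu$ as in the statement. Their classes generate $Z_w$, so (a) and the value $c_M(\nu,\mu)$ determine $c_M$.

*Reduction to level 2.* By [Ka, Chapter 8], $\hat{\mathfrak g}_\sigma$ has homogeneous Chevalley generators $e_i,f_i$ with $\deg e_i\ge0$. Let $\mathfrak l$ be its degree zero part, which is reductive. Let $\mathcal L$ be the simply connected group with Lie algebra $\mathfrak l\oplus\mathbb CL(0)$.

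The automorphism $e(\mu_*)$ preserves the grading. After composing it with an inner automorphism of $\mathfrak l$, we may assume that it preserves the Cartan and Borel subalgebras. It then permutes the lines $\mathbb Ce_i$. Rescaling by the Cartan subgroup of $\mathcal L$, we obtain
$$e(\mu_*)=\operatorname{Ad}(g_\mu)\,s_\mu,\qquad\text{and likewise}\qquad e(\nu_*)=\operatorname{Ad}(g_\nu)\,s_\nu.$$
Here $g_\mu,g_\nu\in\mathcal L$, and $s_\mu,s_\nu$ permute the generators as in (D).

On any module with $Z_w$-fixed highest weight, $s_\mu$ and $s_\nu$ are implemented by commuting operators fixing the highest weight vector. Therefore $c_M(\nu,\mu)$ is the scalar by which
$$\varrho=g_\nu\,s_\nu(g_\mu)\,s_\mu(g_\nu)^{-1}g_\mu^{-1}\in\mathcal L$$
acts on $M$. This element is independent of $\Lambda$ and $k$.

The element $\varrho$ acts trivially on $\hat{\mathfrak g}_\sigma$, because $e(\mu_*)$ and $e(\nu_*)$ commute. The $L(0)$-components of its four factors cancel. Hence $\varrho=\exp h$ for some $h$ in the Cartan subalgebra of $\mathfrak l$, and $e^{\beta(h)}=1$ for every root $\beta$.

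Thus $c_M(\nu,\mu)=e^{\Lambda(h)}$. By (5.2), this is the $(k/2)$-th power of its value for $\Lambda_m$. It remains to show that the latter value is $-e^{4\pi i(\nu_*,\mu)}$.

*Level 2.* Index a basis of $\mathbb C^{4m}$ by $\pm1,\dots,\pm2m$. Then $so_{4m}$ is the fixed subalgebra of $sl_{4m}$ under $\tau(E_{ab})=-E_{-b,-a}$, and $\varepsilon_i=E_{ii}-E_{-i,-i}$.

Let $V'=L_{\widehat{sl}_{4m}}(1,0)$. We use two standard branching rules for this conformal embedding [KW]. First, $V'^{\,\tau}=V$. Second, the irreducible $V'$-module with top level $\bigwedge^m\mathbb C^{4m}$ remains irreducible over $V$, with highest weight $\Lambda_m$.

Write $\sigma=e^{2\pi ix(0)}$ with $x\in so_{4m}$ semisimple with rational eigenvalues. This extends $\sigma$ to $V'$. The extension normalizes the diagonal Cartan subalgebra of $sl_{4m}$, which is the centralizer of $\mathfrak h$. Twisting the above module by $\Delta(x,z)$ makes $M$ a $\sigma$-twisted $V'$-module, with label $m\in\mathbb Z/4m$.

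For $sl_{4m}$, the vector $\mu$ lies in the coroot lattice, and $\nu$ is a coweight of class $2m$. The vectors $\mu_*$ and $\nu_*$ are unchanged. By (D), $e(\nu_*)$ changes the label $m$ to $3m=-m$, and $\tau$ changes it back.

So $\tau e(\nu_*)$ is implemented on $M$. Since $\tau$ is trivial on $V$, the implementing operator can be taken as $\varphi_\nu$. By Lemma 5.1 for $V'$, the number $c_M(\nu,\mu)$ is the eigenvalue of $\tau e(\nu_*)$ on $e^\mu\in V'$.

The normalized form of $sl_{4m}$ restricts to twice that of $so_{4m}$. Hence $e(\nu_*)$ contributes $e^{4\pi i(\nu_*,\mu)}$. The involution $\tau$ acts by $-1$ on each $E_{\pm i,\mp i}(-1)\mathbf 1$, which is a multiple of $e^{\pm\varepsilon_i}$. So it acts on $e^\mu$ by $(-1)^{\sum_i\mu_i}=-1$, as required. ∎

## 6. The orbifolds

**Proof of Theorem 3.** The classification follows from Theorem 1 and (O2).

To describe the action of $G$, let $u\in\operatorname{Aut}\Phi$ and $w'=u^{-1}wu$. Our lifts lie in a finite group, so $\sigma_u^{-1}\sigma_w\sigma_u=e(y)\sigma_{w'}$ for some $y\in\mathfrak h_{\mathbb Q}$. By (2.2),
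$$\Omega(M,\lambda)\circ u=\Omega\big((M\circ\sigma_u)^{-y},\ u^{-1}\lambda-ky_0\big),\tag{6.1}$$
where the right side is formed with respect to $w'$. The two sides are the same vector space, and have the same isotypic summands.

Now let $G$ be cyclic of order $m$. Projective representations of cyclic groups can be linearized, so the orbit of $X$ contributes $|G_X|$ modules. The total is
$$\frac1m\sum_{g\in G}\ \sum_{X\ g\text{-twisted}}|G_X|^2=\frac1m\sum_{g,h,h'\in G}\#\{X\ g\text{-twisted}: h,h'\in G_X\},$$
where $X$ runs over irreducible modules.

Suppose that $g,h,h'$ generate $\langle w^d\rangle$, with $d\mid m$. Let $h''$ generate $\langle h,h'\rangle$. The pair $(g,h'')$ is $SL_2(\mathbb Z)$-equivalent to $(w^d,1)$, so the corresponding summand is $t(w^d)$ by (O3). There are $J_3(m/d)$ such triples. ∎

**Proof of Theorem 4.** For $w=\theta$ we have $\mathfrak h_0=0$, $\mu_*=\mu/2$ and $A=B=P^\vee/2P^\vee$. By Theorems 1 and 2(a),
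$$t(\theta)=\sum_{M\in\mathcal M/Z_\theta}|R_M|,\qquad c_M(\nu,\mu)=(-1)^{k(\nu,\mu)}\quad(\mu\in Q^\vee).$$

Suppose that $k$ is even. The displayed values of $c_M$ are $1$. The value in Theorem 2(b) is also $1$, because there $(\nu,\mu)\in\frac12+\mathbb Z$. So $c_M$ is trivial. Hence $d_M=1$ and $|R_M|=2^\ell/|O|$, where $O$ is the orbit of $M$.

Suppose that $k$ is odd. Let $E$ be the image of $Q^\vee$ in $A$. Then $S_M=E$ whenever the $Z_\theta$-orbit of $M$ is free.

- **Simply laced types.** A nontrivial element of $Z_\theta$ is an involution of a diagram of type $A_1^{(1)}$, $A_{2m-1}^{(2)}$, $D_{2m}^{(1)}$, $D_{2m+1}^{(2)}$ or $E_7^{(1)}$. In each case its fixed nodes have even dual Kac labels, so it fixes no weight of odd level. Thus all orbits are free. If $\mu\in Q$ pairs evenly with $Q$, then $\mu\in2P^\vee$. Hence $R_M=0$ and $t(\theta)=n_k/|Z_\theta|$.

- **Types $G_2$ and $F_4$.** Here $Z_\theta=0$, and $P^\vee=Q^\vee$ is the lattice $A_2$ or $D_4$ respectively. The radical of its form modulo $2$ has order $1$ or $4$ respectively.

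- **Type $B_\ell$.** Here $A=\mathbb F_2^\ell$ and $E$ is the even weight subspace. On a free orbit, $c_M$ is given by the dot product on $E$. So $|R_M|$ is $2$ for even $\ell$ and $1$ for odd $\ell$. At a fixed point, the unique alternating extension is $(-1)^{\nu\cdot\mu+(\sum\nu_i)(\sum\mu_i)}$. Its radical has order $1$ for even $\ell$ and $2$ for odd $\ell$. There are $(n_k-n_k')/2$ free orbits and $n_k'$ fixed points, which gives both entries.

- **Type $C_\ell$.** Here $Q^\vee=\sqrt2\,\mathbb Z^\ell$ and $P^\vee=Q^\vee+\mathbb Z\nu$, with $\nu=(1,\dots,1)/\sqrt2$. The subgroup $E$ is isotropic of index $2$ in $A$, so a free orbit contributes $2^{\ell-1}$. At a fixed point, $c_M(\nu,\sqrt2\,\varepsilon_1)=-1$. So $c_M$ has rank $2$, and the contribution is $2^{\ell-2}$. The total is $2^{\ell-2}n_k$.

The last assertion is Theorem 3 with $m=2$, together with the value of $t(1)$ from [ADJR]. ∎

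### Examples

**1. Rank one.** For $sl_2$, the group $Z_\theta$ acts on $\{0,\dots,k\}$ by $i\mapsto k-i$. So $t(\theta)$ is $(k+1)/2$ for odd $k$, and $k/2+2$ for even $k$. With $t(1)=k(k+1)/2$, this recovers both counts of [JW1]. The extra twisted module found there by direct calculation comes from the fixed point $i=k/2$.

**2. Type $A_2$.** For $k\ge3$, the number of irreducible $K(sl_3,k)^\theta$-modules is
$$\frac{k^2(k+1)(k+2)}{12}+\begin{cases}7(k+1)/4,&k\text{ odd},\\ 7(k+2),&k\text{ even}.\end{cases}$$

**3. Coxeter elements.** For a Coxeter element $w$ we have $\mathfrak h_0=0$ and $A=P^\vee/Q^\vee$. The grading of $\hat{\mathfrak g}_\sigma$ is principal, so each $M$ has a one-dimensional top level and $c_M=1$.

Thus the principal vacuum space of $L(\Lambda)$ studied in [LW] is a multiplicity-free sum of $|\operatorname{Stab}_{P^\vee/Q^\vee}\Lambda|$ irreducible twisted $K$-modules. For $K(sl_3,2)$ this gives $t(w)=2$. Its $\mathbb Z_3$-orbifold therefore has $(8+26\cdot2)/3=20$ irreducible modules, in agreement with [DLTYY].

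## References

- [ADJR] C. Ai, C. Dong, X. Jiao, L. Ren, *The irreducible modules and fusion rules for the parafermion vertex operator algebras*, arXiv:1412.8154.
- [AV] *Associated varieties of finite-group orbifolds*, preprint, arXiv:2611.03611.
- [CM] S. Carnahan, M. Miyamoto, *Regularity of fixed-point vertex operator subalgebras*, arXiv:1603.05645.
- [DLM] C. Dong, H. Li, G. Mason, *Modular-invariance of trace functions in orbifold theory and generalized Moonshine*, Comm. Math. Phys. 214 (2000).
- [DLTYY] C. Dong, C. H. Lam, K. Tanabe, H. Yamada, K. Yokoyama, *$\mathbb Z_3$ symmetry and $W_3$ algebra in lattice vertex operator algebras*, Pacific J. Math. 215 (2004).
- [DR] C. Dong, L. Ren, *Representations of the parafermion vertex operator algebras*, Adv. Math. 315 (2017).
- [DRX] C. Dong, L. Ren, F. Xu, *On orbifold theory*, Adv. Math. 321 (2017).
- [JW1] C. Jiang, Q. Wang, *Representations of $\mathbb Z_2$-orbifold of the parafermion vertex operator algebra $K(sl_2,k)$*, arXiv:1712.07277.
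- [JW2] C. Jiang, Q. Wang, *Fusion rules for $\mathbb Z_2$-orbifolds of affine and parafermion vertex operator algebras*, arXiv:1904.01798.
- [JW3] C. Jiang, Q. Wang, *Representations of the orbifold of parafermion vertex operator algebra $K(osp(1|2),k)$*, arXiv:2312.01599.
- [Ka] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- [KW] V. Kac, M. Wakimoto, *Modular and conformal invariance constraints in representation theory of affine algebras*, Adv. Math. 70 (1988).
- [Le] J. Lepowsky, *Calculus of twisted vertex operators*, Proc. Nat. Acad. Sci. USA 82 (1985).
- [Li] H. Li, *Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules*, Contemp. Math. 193 (1996).
- [LLS] C. H. Lam, X. Lin, H. Shimakura, *Automorphism groups of parafermion vertex operator algebras: general case*, arXiv:2404.17096.
- [LW] J. Lepowsky, R. Wilson, *The structure of standard modules, I*, Invent. Math. 77 (1984).
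- [Mc] R. McRae, *Twisted modules and $G$-equivariantization in logarithmic conformal field theory*, arXiv:1910.13226.
- [Mi] M. Miyamoto, *$C_2$-cofiniteness of cyclic-orbifold models*, Comm. Math. Phys. 335 (2015).
- [MT] M. Miyamoto, K. Tanabe, *Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra*, J. Algebra 274 (2004).
- [PR] G. Pappas, M. Rapoport, *Twisted loop groups and their affine flag varieties*, with an appendix by T. Haines and M. Rapoport, Adv. Math. 219 (2008).
- [Ti] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979).
- [TL] V. Toledano Laredo, *Positive energy representations of the loop groups of non-simply connected Lie groups*, Comm. Math. Phys. 207 (1999).
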